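\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ga}{\Gamma}
\newcommand{\gp}[3]{(#1\,|\,#2)_{#3}}

\begin{document}

\title[A short proof of MLS rigidity]{A short proof of marked length spectrum
rigidity for relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Wang proved that a roughly geodesic left invariant metric on a
relatively hyperbolic group, quasi-isometric to a word metric, is determined up
to bounded error by its translation lengths. We give a short proof of their
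theorem. It starts from the definition of relative hyperbolicity by cusp uniform
actions and uses only textbook facts about hyperbolic spaces.
\end{abstract}

\maketitle

\section{Introduction}

A conjecture recorded by Burns and Katok \cite{BK85} predicts that a closed
negatively curved manifold can be recovered from the lengths of its closed
geodesics, each labelled by its free homotopy class. These lengths are the
translation lengths of the deck transformations, so the problem has an analogue
for metrics on groups.

\begin{definition}
Let $d$ be a left invariant metric on a group $\Ga$, and write $|g|_d=d(1,g)$.
The \emph{marked length spectrum} of $d$ is the function
\[
\ell_d(g)=\lim_{k\to\infty}\frac{|g^k|_d}{k},\qquad g\in\Ga .
\]
The metric $d$ is \emph{proper} if its balls are finite. It is \emph{roughly
geodesic} if there is $\varepsilon\ge0$ such that any $x,y\in\Ga$ are joined by
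a map $\varphi\colon[0,T]\to\Ga$ with $\varphi(0)=x$, $\varphi(T)=y$ and
\[
\bigl|\,d(\varphi(s),\varphi(s'))-|s-s'|\,\bigr|\le\varepsilon
\qquad\text{for all } s,s'\in[0,T].
\]
\end{definition}

Changing $d$ by a bounded amount does not change $\ell_d$. The purpose of this
note is to give a short proof of the following converse.

\begin{theorem}[Nguyen--Wang \cite{NW22}]\label{thm:main}
Let $\Ga$ be a finitely generated group, hyperbolic relative to infinite,
finitely generated, proper subgroups $H_1,\dots,H_n$. Let $d_1,d_2$ be roughly
geodesic left invariant metrics on $\Ga$, each quasi-isometric (through the
identity map) to a proper word metric. If $\ell_{d_1}=\ell_{d_2}$, then
$|d_1-d_2|$ is bounded.
\end{theorem}

Both $d_1$ and $d_2$ are proper. So Theorem \ref{thm:main} follows by applying
the next statement to $(d_1,d_2)$ and then to $(d_2,d_1)$.

\begin{theorem}\label{thm:onesided}
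Let $\Ga$ be as above. Let $d$ be a proper, roughly geodesic, left invariant
metric on $\Ga$, and let $d'$ be any left invariant metric on $\Ga$. If
$\ell_d\le\ell_{d'}$, then $d-d'$ is bounded above.
\end{theorem}

Some assumption on $d$ is needed: as observed in \cite{NW22}, a word metric $d'$
and the metric $d=d'+\sqrt{d'}$ have the same marked length spectrum.

The closest earlier results are the following.
\begin{enumerate}
\item Furman \cite{Fur02} proved rigidity for hyperbolic groups; see also Krat
\cite{Kra99}. Fujiwara \cite{Fuj15} extended it to the case of virtually abelian
peripheral subgroups.
\item Nguyen and Wang \cite{NW22} removed the restriction on the peripheral
subgroups. They start from Sisto's theory of projections to peripheral cosets
\cite{Sis13}, perturb an element at both ends, and follow the projections of its
powers by induction.
\item Wan, Xu and Yang \cite{WXY24} proved rigidity, and inequalities like that
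of Theorem \ref{thm:onesided}, for pairs of actions with contracting elements.
Their result is more general than Theorem \ref{thm:main}. It rests on Yang's
Extension Lemma \cite{Yan19} and the theory of admissible paths. To apply it to a
relatively hyperbolic group, one also needs the theorem that loxodromic elements
are contracting for the given metrics.
\end{enumerate}
The proof below uses no projections, contracting elements or admissible paths,
and no form of the Morse lemma. It treats one metric at a time.

\subsection*{Strategy of the proof}
The group $\Ga$ acts on a hyperbolic space $X$. We show in Section
\ref{sec:additive} that if three orbit points are almost aligned in $X$, then
they are almost aligned for $d$ (Proposition \ref{prop:additive}). A compactness
argument shows that the sets of orbit points lying between two given ones form
thin triangles. An induction shows that a point between $x$ and $y$ is not much
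farther from $x$ than $y$ is. Applying this bound from both ends gives the
proposition. In Section \ref{sec:rigidity} we multiply a divergent sequence in
$\Ga$ by one fixed element, so that the powers of each late term $h$ are aligned
in $X$. They are then aligned for $d$, and hence $\ell_d(h)\ge|h|_d-C$.

The simplification lies mainly in the two-step proof of Proposition
\ref{prop:additive}, which we have not seen elsewhere. The proposition itself is
known in substance: it can be derived from Gerasimov's Floyd map \cite{Ger12}
together with Karlsson's lemma \cite{Kar03}. Lemma \ref{lem:thin} is a version of
the relative thin triangle property of Osin \cite[Theorem 3.26]{Osi06}, and
obtaining it by compactness is in the spirit of \cite{Ger12}. Families of sets
forming thin triangles also appear in the ``guessing geodesics'' criterion
\cite{Bow14}. Multiplying by a bounded element to make length comparable with
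translation length is an idea found in \cite{AMS95,DGLM11}, and it underlies both
\cite{NW22} and \cite{WXY24}. Lemma \ref{lem:powers} is the usual local-to-global
argument; see \cite{DGLM11}, and see \cite{SY26} for its use with sequences in a
hyperbolic group.

\section{On relatively hyperbolic groups}\label{sec:recap}

We use Gromov's definition of relative hyperbolicity, in the form given by
Bowditch \cite{Bow12}; see \cite[Definition 3.3]{Hru10}. It is equivalent to the
definition of Dru\c{t}u and Sapir adopted in \cite{NW22}, by
\cite[Theorem 8.5]{DS05} and \cite[Section 5]{Hru10}.

\begin{definition}
The group $\Ga$ is \emph{hyperbolic relative to} $H_1,\dots,H_n$ if it acts
properly discontinuously by isometries on a proper geodesic hyperbolic space
$(X,\rho)$ so that:
\begin{enumerate}
\item the $H_i$ represent the conjugacy classes of maximal parabolic subgroups;
in particular, each $H_i$ fixes exactly one point of $\partial X$ and is the full
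stabilizer of that point;
\item there is a $\Ga$-invariant family of disjoint open horoballs, centered at
the parabolic points, such that $\Ga$ acts cocompactly on the complement of their
union.
\end{enumerate}
\end{definition}

Fix such an action and a point $o\in X$. We take $n\ge1$; the empty family is
covered by Remark \ref{rem:empty}. Horoballs and peripheral subgroups enter the
proof only through the next lemma.

\begin{lemma}\label{lem:action}
\begin{enumerate}[\upshape(a)]
\item There is $K>0$ such that every bi-infinite geodesic of $X$ contains a point
at distance less than $K$ from the orbit $\Ga o$.
\item No point of $\partial X$ is fixed by $\Ga$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By cocompactness, there is $K$ such that every point outside the horoballs is
at distance less than $K$ from $\Ga o$. A bi-infinite geodesic containing no such
point would lie in a single horoball, because it is connected. But it has two
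distinct endpoints, and a horoball accumulates in $\partial X$ only at its
center.

(b) Such a point would be the fixed point of $H_1$, whose stabilizer is
$H_1\ne\Ga$.
\end{proof}

For $x,y,v\in\Ga$, we denote the Gromov product in $X$ of the corresponding orbit
points by
\[
\gp xyv=\tfrac12\bigl(\rho(xo,vo)+\rho(vo,yo)-\rho(xo,yo)\bigr).
\]
We recall the standard facts that we need \cite[Chapter III.H]{BH99}. There is
$\delta\ge0$ such that, for all $x,y,z,v\in\Ga$ and every geodesic $\gamma$ from
$xo$ to $yo$,
\begin{gather}
\min\{\gp xzv,\gp zyv\}\le\gp xyv+\delta,\label{eq:hyp}\\
\gp xyv\le\rho(vo,\gamma)\le\gp xyv+\delta.\label{eq:dist}
\end{gather}
The space $X\cup\partial X$ is compact and metrizable, and $\Ga$ acts on it by
homeomorphisms. A sequence at bounded distance from one that converges to
$\xi\in\partial X$ also converges to $\xi$. Finally, if $x_jo$ and $y_jo$
converge to distinct points of $\partial X$, then $\gp{x_j}{y_j}1$ is bounded.

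\section{Coarse additivity}\label{sec:additive}

In this section $d$ is a proper, roughly geodesic, left invariant metric on
$\Ga$. Put $c=3\varepsilon$. For all $x,y\in\Ga$ and $0\le t\le d(x,y)$, there is
$z\in\Ga$ with
\begin{equation}\label{eq:split}
d(x,z)\le t\qquad\text{and}\qquad d(z,y)\le d(x,y)-t+c.
\end{equation}
Indeed, take $z=x$ if $t<\varepsilon$. Otherwise take
$z=\varphi(t-\varepsilon)$, and use $|T-d(x,y)|\le\varepsilon$.

Fix $r\ge K$, and define the \emph{interval} between $x,y\in\Ga$ by
\[
I(x,y)=\{v\in\Ga:\gp xyv\le r\}.
\]
It contains $x$ and $y$, and it is finite because the action on $X$ is proper.
Moreover $I(x,y)=I(y,x)$ and $I(gx,gy)=gI(x,y)$ for all $g\in\Ga$. The constants
below may depend on $r$ and $d$.

We first show that triangles of intervals are thin for the metric $d$.

\begin{lemma}\label{lem:thin}
There is $\nu>0$ such that, for all $x,y,z\in\Ga$ and $v\in I(x,y)$, some
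$w\in I(x,z)\cup I(z,y)$ satisfies $d(v,w)\le\nu$.
\end{lemma}

\begin{proof}
By \eqref{eq:hyp}, one of $\gp xzv$ and $\gp zyv$ is at most $r+\delta$. After
translating by $v^{-1}$, it is therefore enough to bound $d(1,I(x,y))$ over all
pairs with $\gp xy1\le r+\delta$.

Suppose that $d(1,I(x_j,y_j))\to\infty$ for a sequence of such pairs, and let
$\gamma_j$ be a geodesic from $x_jo$ to $y_jo$. As $x_j,y_j\in I(x_j,y_j)$, both
$x_j$ and $y_j$ leave every finite subset of $\Ga$. So both endpoints of
$\gamma_j$ leave every bounded subset of $X$. On the other hand,
$\rho(o,\gamma_j)\le r+2\delta$ by \eqref{eq:dist}. By the Arzel\`a--Ascoli
theorem, a subsequence of the $\gamma_j$ converges, uniformly on compact sets, to
a bi-infinite geodesic. By Lemma \ref{lem:action}(a), this geodesic passes at
distance less than $r$ from some orbit point $wo$. Then \eqref{eq:dist} gives
$w\in I(x_j,y_j)$ for infinitely many $j$, a contradiction.
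\end{proof}

In the next proof, we shorten an interval by $\nu$ at each step. This pays
exactly for the error in Lemma \ref{lem:thin}, so errors do not accumulate.

\begin{lemma}\label{lem:ball}
There is $A\ge0$ such that $d(x,v)\le d(x,y)+A$ for all $x,y\in\Ga$ and
$v\in I(x,y)$.
\end{lemma}

\begin{proof}
Since $d$ is proper, the pairs $(z,y)$ with $d(z,y)\le\nu+c$ form finitely many
$\Ga$-orbits. Intervals are finite, so there is $B$ such that $d(y,w)\le B$ for
every such pair and every $w\in I(z,y)$. We prove the lemma with $A=B+\nu$, by
induction on $\lfloor d(x,y)/\nu\rfloor$.

If $d(x,y)<\nu$, then $d(x,v)\le d(x,y)+d(y,v)\le d(x,y)+B$. Otherwise,
\eqref{eq:split} gives $z$ with
\[
d(x,z)\le d(x,y)-\nu\qquad\text{and}\qquad d(z,y)\le\nu+c .
\]
Take $w$ as in Lemma \ref{lem:thin}. If $w\in I(x,z)$, the induction hypothesis
gives
\[
d(x,v)\le d(x,w)+\nu\le d(x,z)+A+\nu\le d(x,y)+A .
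\]
If $w\in I(z,y)$, then $d(x,v)\le d(x,y)+d(y,w)+\nu\le d(x,y)+A$.
\end{proof}

\begin{proposition}\label{prop:additive}
For every $r\ge K$ there is $C\ge0$ such that, for all $x,y,v\in\Ga$,
\[
\gp xyv\le r\quad\Longrightarrow\quad d(x,v)+d(v,y)\le d(x,y)+C .
\]
\end{proposition}

\begin{proof}
Put $D=A+\nu+1$ and $C=2D+c$. Let $v\in I(x,y)$. If $d(x,v)<D$, the claim follows
from $d(v,y)\le d(v,x)+d(x,y)$. Otherwise put $t=d(x,v)-D$. Then
$0\le t\le d(x,y)$ by Lemma \ref{lem:ball}. Choose $z$ as in \eqref{eq:split},
and then $w$ as in Lemma \ref{lem:thin}.

If $w$ were in $I(x,z)$, Lemma \ref{lem:ball} would give
$d(x,v)\le t+A+\nu<d(x,v)$. Hence $w\in I(y,z)$, and Lemma \ref{lem:ball} gives
\[
d(y,v)\le d(y,z)+A+\nu\le d(x,y)-t+c+D=d(x,y)-d(x,v)+C.\qedhere
\]
\end{proof}

\section{Rigidity}\label{sec:rigidity}

One more observation about the action on $X$ is needed.

\begin{lemma}\label{lem:powers}
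If $\gp{h^{-1}}h1\le r$ and $\rho(o,ho)>2r+2\delta$, then
$\gp{h^{-1}}{h^k}1\le r+\delta$ for all $k\ge1$.
\end{lemma}

\begin{proof}
The case $k=1$ is given. If the claim holds for $k$, then by the definition of
the Gromov product
\[
\gp{h^{k+1}}h1=\rho(o,ho)-\gp{h^{-1}}{h^k}1>r+\delta .
\]
By \eqref{eq:hyp}, one of $\gp{h^{-1}}{h^{k+1}}1$ and $\gp{h^{k+1}}h1$ is at most
$r+\delta$. It must be the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onesided}]
Suppose that $d-d'$ is not bounded above. By left invariance, there are
$g_j\in\Ga$ with $|g_j|_d-|g_j|_{d'}\to\infty$. They leave every finite set, so
after passing to a subsequence, $g_jo\to\xi$ and $g_j^{-1}o\to\eta$ for some
$\xi,\eta\in\partial X$. By Lemma \ref{lem:action}(b), there is $f\in\Ga$ with
$f\xi\ne\eta$. Put $h_j=fg_j$. The triangle inequality gives
\begin{equation}\label{eq:diverge}
|h_j|_d-|h_j|_{d'}\to\infty .
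\end{equation}

We have $h_jo\to f\xi$. We also have $h_j^{-1}o\to\eta$, because
$h_j^{-1}o=g_j^{-1}f^{-1}o$ is at constant distance from $g_j^{-1}o$. The two
limits are distinct, so there is $r\ge K$ with $\gp{h_j^{-1}}{h_j}1\le r$ for all
$j$. Let $C$ be the constant of Proposition \ref{prop:additive} for $r+\delta$.

For all large $j$, Lemma \ref{lem:powers} applies to $h=h_j$. Proposition
\ref{prop:additive}, with $x=h^{-1}$, $y=h^k$ and $v=1$, then gives
\[
|h^{k+1}|_d=d(h^{-1},h^k)\ge|h^k|_d+|h|_d-C\qquad\text{for all }k\ge1 .
\]
Thus $\ell_d(h)\ge|h|_d-C$. On the other hand, $\ell_{d'}(h)\le|h|_{d'}$ by the
triangle inequality. Therefore
\[
|h_j|_d-C\le\ell_d(h_j)\le\ell_{d'}(h_j)\le|h_j|_{d'}
\]
for all large $j$, which contradicts \eqref{eq:diverge}.
\end{proof}

This proves Theorem \ref{thm:onesided}, and with it Theorem \ref{thm:main}.

\begin{remark}\label{rem:empty}
If the peripheral family is empty, then $\Ga$ is hyperbolic, and we may assume
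that it is infinite. The same proof works with $X$ a Cayley graph. Lemma
\ref{lem:action}(a) is then obvious. Part (b) fails only if $\Ga$ maps onto
$\mathbb Z$ with finite kernel. In that case $g_j$ and $g_j^{-1}$ converge to
opposite ends, and we take $f=1$.
\end{remark}

We also recover the application to manifolds given in \cite{NW22}.

\begin{corollary}
Let $M$ be a closed manifold whose fundamental group is as in Theorem
\ref{thm:main}. If two nonpositively curved Riemannian metrics on $M$ have the
same marked length spectrum, then the two induced distance functions on
$\widetilde M$ differ by a bounded amount.
\end{corollary}

\begin{proof}
The restrictions of the two distances to an orbit of $\pi_1(M)$ satisfy the
hypotheses of Theorem \ref{thm:main}. Every point of $\widetilde M$ lies within
bounded distance of this orbit, for both distances.
\end{proof}

\end{document}
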